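\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Mermin inequalities with optimal tolerance to crosstalk on a quantum computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The qubits of a quantum computer are not spacelike separated, so the outcome of one of them may depend on the settings of others. We consider hidden variable models in which each of $n$ outcomes reads any $\ell$ settings, even adaptively. The usual Mermin test is defeated by such models at $\ell\approx2\sqrt n$. We prove that a Mermin inequality with three settings, measured on the same GHZ state, is violated by a factor $\exp[\Omega(n/(\ell\log\ell))]$, and so excludes $\ell$ up to order $n/\log n$. A matching classical simulation shows that no Bell inequality for spin measurements on the GHZ state has a larger exponent, up to a constant factor. The results are analytic and asymptotic, and no experiment is reported.
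\end{abstract}

\maketitle

The GHZ state of $n$ qubits violates Mermin inequalities by a factor that grows exponentially with $n$ \cite{mermin}. Alsina and Latorre tested them for 3, 4 and 5 qubits on the IBM quantum computer, and suggested the violation as a figure of merit for such machines \cite{alsina}. Cai {\it et al.} have since reached 80 superconducting qubits, using generalized Mermin inequalities with $m=2,4,\dots,32$ settings \cite{cai}.

Both works leave loopholes open. In particular, the local bound assumes that no qubit learns the setting of any other, which cannot be enforced on a chip. A test is therefore stronger the more of this crosstalk it can exclude. Ref.~\cite{cai} allows communication inside disjoint groups of qubits, following \cite{collins,bancal}. Other bounds limit the distance that signals travel on a graph state \cite{barrett,meyer}, or the total number of broadcast bits \cite{buhrman}.

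Crosstalk need not respect a partition into groups. General communication patterns were introduced by Jones, Linden and Massar \cite{jones}, who found that two-setting Svetlichny polynomials can be saturated once every pair of settings reaches some common party. Bene Watts, Kothari, Schaeffer and Tal \cite{watts} showed that when each outcome depends on $\ell$ arbitrary settings, Mermin's inequality is still violated by a factor $\exp[\Omega(n/\ell^2)]$. This is the best exponent for a GHZ test that we know of, and it is lost at $\ell\sim\sqrt n$.

Here we determine the optimal exponent for the GHZ state. It is of order $n/(\ell\log\ell)$, and three settings attain it. The crosstalk that can be excluded grows from $\sqrt n$ to $n/\log n$ settings per qubit, with no change in the preparation of the state.

\section*{Mermin polynomials}

Qubit $i$ receives a setting $x_i$ and returns an outcome $a_i=\pm1$. Let $1\le\ell\le n$. An {\it $\ell$-crosstalk model} has a hidden variable independent of the settings. Given this variable, each $a_i$ is computed by a decision tree that reads at most $\ell$ settings, its own included if it is used. Which setting is read next may depend on the values already seen. There is no restriction on geometry, or on how many qubits read the same setting. Local realism is contained in the case $\ell=1$. A classical circuit of depth $D$ with two-input gates is contained in the case $\ell=2^D$.

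The polynomials of \cite{cai} have $m$ a power of two and $x_i\in\{0,\dots,m-1\}$. They contain the terms for which $m$ divides $|x|=\sum_ix_i$, with sign $(-1)^{|x|/m}$. The case $m=2$ is Mermin's. All of them can be faked with polynomially fewer than $n$ settings per qubit. By Lucas' theorem, $|x|/m\equiv\binom{|x|}{m}\pmod2$. For $n\ge m^m$, split the qubits into $G=\lfloor n^{1/m}\rfloor$ nearly equal groups, whose settings sum to $y_1,\dots,y_G$. Then
\begin{equation}
\binom{|x|}{m}=\sum_{j_1+\dots+j_G=m}\ \prod_{g=1}^G\binom{y_g}{j_g},
\end{equation}
and each term involves at most $m$ groups. There are $\binom Gm\le n$ sets of $m$ groups, so one qubit can take charge of each set. The quantum value is thus reached with $\ell=m\lceil n/G\rceil$. This is $O(n^{1-1/m})$ for fixed $m$, and about $2\sqrt n$ for $m=2$.

We use instead three settings, $x_i\in\Z_3$, and the polynomial
\begin{equation}
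M_n=\frac{2}{3^n}\sum_{x\in\Z_3^n}\cos\Big(\frac{2\pi|x|}{3}\Big)\,a_1a_2\cdots a_n ,
\label{Mn}
\end{equation}
where the outcomes in each term are those obtained for the settings $x$. Up to a phase offset and a relabeling, this is the polynomial of \.Zukowski and Kaszlikowski \cite{zk}. A related game modulo 3 appears in \cite{watts}, with a polynomially small bound on the classical bias. With $\omega=e^{2\pi i/3}$, and $\E_x$ the uniform average,
\begin{equation}
M_n=2\,\mathrm{Re}\ \E_x\,\omega^{|x|}a_1\cdots a_n .
\label{complex}
\end{equation}
Under local realism the average factorizes, and $|\langle M_n\rangle|\le2(2/3)^n$.

\section*{Circuit implementation}

The state $(|0\dots0\rangle+|1\dots1\rangle)/\sqrt2$ is prepared as usual, with a Hadamard gate and $n-1$ CNOT gates. Measurements of $\cos\phi_i\,\sigma_x+\sin\phi_i\,\sigma_y$, which we call equatorial, give the correlator $\cos(\sum_i\phi_i)$.

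For $M_n$ we take $\phi_i=2\pi x_i/3$. Qubit $i$ undergoes the phase gate $\mathrm{diag}(1,\omega^{-x_i})$ and a Hadamard gate, and is read in the $\sigma_z$ basis. Compared with \cite{alsina}, the optional $S^\dagger$ gate is replaced by this phase gate. The average of $\cos^2(2\pi|x|/3)$ is $1/2$, so $\langle M_n\rangle^{QM}=1$. If the state is mixed with white noise, keeping a visibility $v$, then $\langle M_n\rangle=v$.

\section*{Results}

Throughout, $L=\log_2(2\ell)$. The first result is the classical bound.

\begin{theorem}\label{t1}
Every $\ell$-crosstalk model satisfies
\begin{equation}
|\langle M_n\rangle|\le7\exp\Big(-\frac{c\,n}{\ell L}\Big),\qquad c=10^{-6}.
\end{equation}
\end{theorem}

The second result says that it is optimal. A Bell expression is any linear function $\mathcal B$ of the probabilities $Q(a|x)$, with any finite number of settings. Its violation ratio is $|\mathcal B|$ on the GHZ state, divided by the maximum of $|\mathcal B|$ over $\ell$-crosstalk models. Let $R(n,\ell)$ be the supremum of this ratio over all $\mathcal B$ and all spin measurements, along arbitrary directions.

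\begin{theorem}\label{t2}
(a) $R(n,\ell)\le5\exp[Cn/(\ell L)]$, with $C=900$.

(b) Let $0\le v<1$ and $\ell\ge800\,n/[(1-v)\log_2n]$. Then an $\ell$-crosstalk model reproduces exactly all equatorial measurements on the GHZ state with visibility $v$.
\end{theorem}

Together they give
\begin{equation}
\tfrac17\,e^{cn/(\ell L)}\le R(n,\ell)\le5\,e^{Cn/(\ell L)} .
\end{equation}
They also show that, at any fixed visibility $0<v<1$, the largest $\ell$ that an equatorial GHZ test can exclude is $\Theta(n/\log n)$. Table~\ref{tab} collects the comparison.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
Test & Violation ratio & $\ell$ excluded\\
\hline
Mermin, $m=2$ & $e^{\Omega(n/\ell^2)}$ \cite{watts} & $\Theta(\sqrt n)$\\
fixed $m=2^r$ \cite{cai} & -- & $O(n^{1-1/m})$\\
$M_n$, three settings & $e^{\Theta(n/(\ell L))}$ & $\Theta(n/\log n)$\\
any GHZ test & $e^{O(n/(\ell L))}$ & $O(n/\log n)$
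\end{tabular}
\caption{Tests against $\ell$-crosstalk models, up to constant prefactors. The last column refers to equatorial measurements at fixed visibility $0<v<1$.}
\label{tab}
\end{table}

\subsection*{The classical bound}

We first treat outcomes that depend on few settings, and then reduce the general case to that one.

The first step is an analogue, for sums modulo 3, of the recent bound of Chattopadhyay, Hatami, Lee, Lovett, Tal and Viola on the correlation of polynomials with a parity of majorities \cite{chattopadhyay} (see also \cite{more}). It builds on the dimension argument of Smolensky \cite{smolensky}. We claim no novelty for bounds of this type, and give a full proof of the form that we need.

\begin{lemma}\label{l1}
Let $P:\Z_3^N\to\F_2$ be a sum of functions that depend on at most $t$ coordinates each, and let $B=108(t+1)^2$. Then
\begin{equation}
\big|\E_x\,\omega^{|x|}(-1)^{P(x)}\big|\le(\sqrt3/2)^{\lfloor N/B\rfloor}.
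\end{equation}
\end{lemma}

\begin{proof}
By fixing the leftover coordinates we may assume $N=kB$. Split the coordinates into $k$ blocks of size $B$. In one block, let $A_c=\{x\in\Z_3^B:|x|\equiv c\}$ for $c\in\Z_3$. Then
\begin{equation}
\omega^{|x|}=\sum_{c\in\Z_3}\frac{\omega^c}{1-\omega^{-1}}\big(1_{A_c}-1_{A_{c+1}}\big),
\end{equation}
with three coefficients of modulus $1/\sqrt3$. The bracket vanishes outside $D=A_c\cup A_{c+1}$. On $D$ it equals $(-1)^g$, where $g$ is the indicator of $A_{c+1}$. Expanding the product over blocks gives $3^k$ terms with coefficients of modulus $3^{-k/2}$. So it suffices to prove, for any such $D_i$ and $g_i$, that
\begin{equation}
\Big|\sum_{x\in D_1\times\dots\times D_k}(-1)^{P+g_1+\dots+g_k}\Big|\le\Big(\frac{3^B}{2}\Big)^k .
\label{goal}
\end{equation}

{\it Splitting one block.} Let $V$ be the space of functions from $D$ to the field $\F_4$. Let $V_j$ be spanned by the restrictions to $D$ of functions of at most $j$ coordinates, with $V_{-1}=0$. Let $\deg f$ be the least $j$ with $f\in V_j$. Multiplication by $g$ is a linear map on $V$, and $g^2=g$. We claim that
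\begin{equation}
V=W\oplus\bigoplus_{\nu=1}^s\mathrm{span}(u_\nu,\,gu_\nu),
\label{split}
\end{equation}
with the following properties:

(i) $\deg(gu_\nu)>\deg u_\nu+t$ for every $\nu$;

(ii) $gW\subset W$, and $\deg(gw)\le\deg w+t$ for $w\in W$;

(iii) the components of any $f$ along $W$, $u_\nu$ and $gu_\nu$ have degree at most $\deg f$.

Start from $W=V$. If (ii) fails, take a nonzero $u\in W$ that maximizes $\deg(gu)-\deg u$. Put $\alpha=\deg u$ and $\beta=\deg(gu)>\alpha+t$. Choose a linear form $\Lambda$ on $W$ that vanishes on $W\cap V_{\beta-1}$ and has $\Lambda(gu)=1$. Any $w\in W$ can be written uniquely as
\begin{equation}
w=w'+[\Lambda(gw)-\Lambda(w)]\,u+\Lambda(w)\,gu,
\end{equation}
with $w'$ in the space $W'$ defined by $\Lambda(w')=\Lambda(gw')=0$. This space is invariant under $g$. The coefficient of $gu$ vanishes if $\deg w<\beta$. The coefficient of $u$ vanishes if $\deg w<\alpha$, since then $\deg(gw)<\beta$ by maximality. Hence no component has degree above $\deg w$. Replacing $W$ by $W'$ and repeating proves the claim.

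{\it The dimension of $W$.} Let $\zeta\in\F_4$ have order 3. The characters $\zeta^{z\cdot x}$, $z\in\Z_3^B$, span $V$. Those in which $z$ has at most $j$ nonzero entries span $V_j$. On a single class $A_c$, adding $(1,\dots,1)$ to $z$ only multiplies the character by a constant. So we may shift the most frequent entry of $z$ to zero, which leaves at most $r=2B/3$ nonzero entries. Every function on a single class is therefore the restriction of an element of $V_r$, and $V=V_r+gV_r$.

By (ii) and (iii), $gV_r$ lies in the span of $V_{r+t}$ and the $gu_\nu$. Thus $|D|\le\dim V_{r+t}+s$, and
\begin{equation}
\dim W=|D|-2s\le2\dim V_{r+t}-|D| .
\end{equation}
Counting characters gives $\dim V_{r+t}\le3^B\Pr[X\le r+t]$, where $X$ is binomial with parameters $B$ and $2/3$. Its mean $r$ is an integer, so it is also a median \cite{kaas} and the mode. Stirling's bounds give $\Pr[X=r]\le3/(2\sqrt{\pi B})$. Since $|D|=\frac23\,3^B$,
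\begin{equation}
\frac{\dim W}{3^B}\le\frac13+\frac{3(t+1)}{\sqrt{\pi B}}=\frac13+\frac1{2\sqrt{3\pi}}<\frac12 .
\label{dimW}
\end{equation}

{\it Combining the blocks.} In each block, complete the $u_\nu$ and $gu_\nu$ with a basis of $W$ adapted to the spaces $W\cap V_j$. By (iii), every $V_j$ is then spanned by basis vectors. Tensor products of these vectors form a basis of the functions on $\mathcal D=D_1\times\dots\times D_k$. Give each tensor the sum of the degrees of its factors. Multiplication by $P$ raises this degree by at most $t$.

Call a basis tensor $b$ {\it low} if it has a factor outside $W$, and the first such factor is some $u_\nu$. Let $b'$ be the tensor obtained by changing that factor to $gu_\nu$. The number of low tensors is
\begin{equation}
Z=\frac12\Big(|\mathcal D|-\prod_i\dim W_i\Big).
\end{equation}
Let $H=P+\sum_ig_i$. Let $f\ne0$ be a combination of low tensors, and let $b$ be one of largest degree among those that occur, with coefficient $f_b\neq0$. We compute the component of $Hf$ along $b'$.

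By (i), $\deg b'>\deg b+t$, so $Pf$ contributes nothing. Each $g_i$ acts on one factor and preserves the summands of \eqref{split}. So a low tensor can be mapped onto $b'$ only if its factors lie in the same summands as those of $b$. It then has $u_\nu$ in the position where $b'$ has $gu_\nu$. Hence $g_i$ must act at that position, and the tensor must be $b$. The component is therefore $f_b$, and $Hf\ne0$. The same holds for $(H+1)f$, because $b'$ is not low.

Multiplication by $H$, and by $H+1$, thus has rank at least $Z$. These ranks are the numbers of points of $\mathcal D$ where $H=1$ and where $H=0$. The two numbers add up to $|\mathcal D|$, so they differ by at most $|\mathcal D|-2Z=\prod_i\dim W_i$. With \eqref{dimW} this proves \eqref{goal}.
\end{proof}

The second step reveals most of the settings, until each outcome depends on only $O(L)$ of the others. The counting follows H\aa stad's multi-switching argument \cite{hastad}.

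\begin{proof}[Proof of Theorem \ref{t1}]
By convexity we may fix the hidden variable. We may also assume that no tree reads a setting twice along one path. Put
\begin{equation}
t=\lceil L\rceil+5,\qquad p=\frac{t}{36\ell},\qquad q=\Big\lceil\frac{n}{144\ell}\Big\rceil ,
\end{equation}
so that $t\le7L$ and $p\le1$. Draw $x$ uniformly. Independently, draw a set $T$ that contains each index with probability $p$, and reveal all the settings outside $T$.

Now go through the trees in order. Suppose that the current tree has a path that is consistent with the revealed values and reads at least $t$ unrevealed settings. Take the first such path in a fixed order, and reveal the true values of its first $t$ unrevealed settings. Call this a round. Repeat until no such path is left, and then move to the next tree.

Consider a run with at least $q$ rounds. For each of the first $q$ rounds, record the tree, the $t$ positions along the path where unrevealed settings are read, and the values that the path assigns there. The trees form a nondecreasing sequence, so there are at most $\binom{n+q}{q}[3^t\binom\ell t]^q$ records.

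A record and $x$ determine the $qt$ distinct indices revealed in these rounds, with no knowledge of $T$. Indeed, we can walk down each tree using the recorded values at the recorded positions, and the true values elsewhere. All these indices must lie in $T$, which has probability $p^{qt}$. Hence at least $q$ rounds occur with probability at most
\begin{equation}
\Big[e\Big(1+\frac nq\Big)\Big(\frac{3e\ell p}{t}\Big)^t\Big]^q\le\Big[\frac{e(1+144\ell)}{4^{t}}\Big]^q\le e^{-q},
\end{equation}
where we used $e/12<1/4$ and $4^t\ge4096\,\ell^2$. By the Chernoff bound, $\Pr[|T|<pn/2]\le e^{-pn/8}\le e^{-n/(144\ell)}$.

Outside these two events, the rounds reveal at most $(q-1)t\le pn/4$ settings. So $N\ge pn/4=tn/(144\ell)$ settings remain unrevealed. Both events are determined by $T$ and the revealed values. Conditioned on these data, the remaining settings are uniform and independent, because the procedure has never looked at them.

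Each tree now reads at most $t-1$ of the remaining settings on any path. Its output bit is a sum of indicators of leaves, each depending on at most $t-1$ of them. Thus $a_1\cdots a_n=(-1)^P$ with $P$ as in Lemma~\ref{l1}, and $B=108t^2$. Using $\sqrt3/2<e^{-1/7}$, the conditional average of $\omega^{|x|}a_1\cdots a_n$ has modulus at most
\begin{equation}
\frac2{\sqrt3}\,e^{-N/(7B)}\le\frac2{\sqrt3}\exp\Big(-\frac{n}{762048\,\ell L}\Big).
\end{equation}
The two excluded events add at most $2e^{-n/(144\ell)}$. Eq.~\eqref{complex} and $2(2/\sqrt3+2)<7$ complete the proof.
\end{proof}

\subsection*{A matching simulation}

Disjoint groups of $\ell$ qubits lose a constant factor per group, which gives the exponent $n/\ell$. To gain the factor $L$, a block of about $\ell L$ qubits must compute the sum of its angles, although no qubit sees more than a fraction $1/L$ of them. The sum will be encoded in the parity of many outcomes.

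The difficulty is to use no more outcomes than there are qubits. We achieve this by rounding the partial sums gradually along a tree. This device is adapted from the sparse polynomial for parity over $\F_3$ in Lemma 4.1 of \cite{rigidity}.

\begin{lemma}\label{l2}
Let $G=8^h$, and let $m$ be a power of two with $m^2\ge G$. Put $M=m/2^h$. There is an integer function $Y$ of angles $u_1,\dots,u_G\in[0,2\pi)$ with two properties.

(i) For independent uniform angles, the error $\epsilon=\sum_gu_g-\pi Y/M$ satisfies
\begin{equation}
\mu:=|\E\,e^{i\epsilon}|\ge1-\frac{3G}{4m^2}.
\end{equation}

(ii) Every $\F_2$-valued function of $Y\bmod2M$ is a sum of at most $2^{12m}$ terms, each depending on at most $2m-1$ angles.
\end{lemma}

\begin{proof}
Place the angles at the leaves of a tree of height $h$ in which every inner node has 8 children. The leaves are at level $0$. Let $\delta_k=2^k\pi/m$. A leaf holds $y=\lfloor u/\delta_0\rfloor$. An inner node holds $y=\lfloor S/2\rfloor$, where $S$ is the sum of the values of its children. Let $Y$ be the value at the root, and note that $\delta_h=\pi/M$.

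(i) The error of a node at level $k$ is the sum of the angles below it, minus $\delta_ky$. We show by induction that $y$ is uniform modulo $2m/2^k$, and that this residue is independent of the error. For a leaf this is clear, and the error is uniform on $[0,\delta_0)$.

For an inner node, $S$ is uniform modulo $2m/2^{k-1}$, and this residue is independent of the errors of the children. Write $S=2y+\xi$ with $\xi\in\{0,1\}$. The bit $\xi$ and the residue of $y$ are then uniform, and independent of each other and of those errors. The error of the node is the sum of the errors of its children plus $\delta_{k-1}\xi$. This completes the induction, and gives
\begin{equation}
\mu=\Big[\frac{\sin(\delta_0/2)}{\delta_0/2}\Big]^G\prod_{k=1}^h\Big[\cos\frac{\delta_{k-1}}2\Big]^{G/8^k}.
\end{equation}
All factors lie in $[0,1]$. From $\sin z\ge z-z^3/6$ and $\cos z\ge1-z^2/2$ we get
\begin{equation}
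1-\mu\le\frac{\pi^2G}{m^2}\Big(\frac1{24}+\frac1{32}\sum_{k\ge1}2^{-k}\Big)<\frac{3G}{4m^2}.
\end{equation}

(ii) We claim that at level $k$ the function $\binom yj\bmod2$ is a sum of at most $64^{(2^k-1)j}$ terms, each depending on at most $2^kj$ angles. This is clear for $k=0$. For an inner node whose children hold $y_1,\dots,y_8$, the identities of Lucas and Vandermonde give
\begin{equation}
\binom yj\equiv\binom S{2j}=\sum_{j_1+\dots+j_8=2j}\ \prod_{c=1}^8\binom{y_c}{j_c}\pmod 2 .
\end{equation}
There are at most $8^{2j}=64^j$ tuples. By induction, each product expands into at most $64^{(2^{k-1}-1)2j}$ terms, each depending on at most $2^{k-1}\cdot2j$ angles. This proves the claim.

Modulo 2, the functions $\binom Yj$ with $0\le j<2M$ have period $2M$, by Lucas' theorem. Their matrix of values on $0\le Y<2M$ is unitriangular, so they form a basis of the functions of $Y\bmod2M$. Together they have at most $\sum_{j<2M}64^{2^hj}\le64^{2m}$ terms. Each term depends on at most $2^h(2M-1)\le2m-1$ angles.
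\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We begin with equatorial measurements. Split the qubits into $K$ blocks, and each block into $G$ groups of at most $\ell/(2m)$ qubits. Empty groups are allowed. Assume for now that $K\,2^{12m}\le n$.

{\it One block.} Let $\theta_g$ be the sum of the angles $\phi_i$ in group $g$, and let $\Theta=\sum_g\theta_g$. The hidden variable contains independent uniform angles $\gamma_g$, a uniform $\tau\in[-1,1]$, and an angle $\alpha$ independent of these. Apply Lemma~\ref{l2} to $u_g=\theta_g+\gamma_g\bmod2\pi$. These angles are uniform and independent whatever the settings. So the distribution of $\epsilon$ does not depend on the settings, and we write $\E e^{i\epsilon}=\mu e^{i\chi}$. Define a sign $s$, equal to $+1$ exactly when
\begin{equation}
\cos\Big(\frac{\pi Y}M-\sum_g\gamma_g+\chi+\alpha\Big)>\tau .
\end{equation}
The cosine equals $\cos(\Theta+\alpha+\chi-\epsilon)$. For fixed $\alpha$, therefore,
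\begin{equation}
\E\,s=\mu\cos(\Theta+\alpha).
\label{block}
\end{equation}

Given the hidden variable, $s$ is a function of $Y\bmod2M$. By Lemma~\ref{l2}(ii), it is a product of at most $2^{12m}$ signs. Each of them depends on at most $2m-1$ groups, and hence on fewer than $\ell$ settings. We assign these signs, for all blocks, to distinct qubits, and let the other qubits output $+1$. Every qubit can still read its own setting.

{\it All blocks.} Draw $\alpha_1,\dots,\alpha_K$ uniformly subject to $\sum_k\alpha_k\equiv0\pmod{2\pi}$, and use independent $\gamma_g$ and $\tau$ in different blocks. Expand $\prod_k\cos(\Theta_k+\alpha_k)$ in exponentials. Only the two terms with all signs equal survive the average, so
\begin{equation}
\E\,a_1\cdots a_n=v_0\cos\Big(\sum_i\phi_i\Big),\qquad v_0=2(\mu/2)^K .
\end{equation}
Finally, multiply the outcomes by shared random signs, uniform subject to having product $+1$. This removes all partial correlators. The model then reproduces the equatorial statistics with visibility $v_0$. Mixing with random outcomes gives any smaller visibility.

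{\it Part (b).} The hypothesis and $\ell\le n$ imply $\log_2n\ge800$. Take $K=1$. Let $m$ be the largest power of two with $12m\le\log_2n$, so that $2^{12m}\le n$ and $m>\frac1{24}\log_2n$. Let $G$ be the smallest power of 8 with $G\ge4mn/\ell$. Since $\ell\ge4m$, the groups can have size at most $\lceil n/G\rceil\le\ell/(2m)$. Moreover
\begin{equation}
\frac G{m^2}<\frac{32n}{m\ell}<\frac{768\,n}{\ell\log_2n}\le1-v .
\end{equation}
So Lemma~\ref{l2} applies, and $v_0=\mu\ge v$.

{\it Part (a).} Suppose first that $\log_2\ell\ge104$. Let $m$ be the largest power of 8 with $13m\le\log_2\ell$, so that $m\ge8$ and $L<105m$. Take $G=m^2$, which gives $\mu\ge1/4$. With groups of $\lfloor\ell/(2m)\rfloor$ qubits, a full block holds at least $m\ell/4\ge\ell$ qubits. Then $K\le2n/\ell$, so $K2^{12m}\le n$ as required. Also
\begin{equation}
K\le1+\frac{4n}{m\ell}\le1+\frac{420\,n}{\ell L}.
\label{K}
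\end{equation}
If $\log_2\ell<104$, use instead $K=\lceil n/\ell\rceil$ blocks of at most $\ell$ qubits. One member of each block reads all its settings and produces \eqref{block} with $\mu=1$. Since $L<105$, the last bound in \eqref{K} still holds. In both cases $v_0\ge2\cdot8^{-K}$.

Now let qubit $i$ measure along a direction with polar angle $\vartheta_i$ and azimuth $\phi_i$. The GHZ probabilities are
\begin{align}
Q(a|x)&=Q_0(a|x)+2^{-n}\,\Gamma(x)\,a_1\cdots a_n ,\\
\Gamma(x)&=\cos\Big(\sum_i\phi_i\Big)\prod_i\sin\vartheta_i .
\end{align}
Here $Q_0$ comes from the equal mixture of $|0\dots0\rangle$ and $|1\dots1\rangle$, and is local. In the model above, let each qubit multiply its outcome by an independent sign of mean $\sin\vartheta_i$. With or without a flip of $a_1$, this gives $\ell$-crosstalk models for
\begin{equation}
Q_\pm=2^{-n}\big(1\pm v_0\,\Gamma\,a_1\cdots a_n\big).
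\end{equation}
Then $Q=Q_0+(Q_+-Q_-)/(2v_0)$. By linearity, every Bell expression has violation ratio at most
\begin{equation}
1+\frac1{v_0}\le1+4\cdot8^{420n/(\ell L)}\le5\,e^{900n/(\ell L)} .\qedhere
\end{equation}
\end{proof}

\subsection*{Errors}

The $3^n$ terms of $M_n$ need not all be measured. In each run one draws fresh uniform settings and records $2\cos(2\pi|x|/3)\,a_1\cdots a_n\in[-2,2]$. Under any $\ell$-crosstalk model, the mean of this score conditioned on earlier runs obeys Theorem~\ref{t1}. By the Azuma--Hoeffding inequality, the average of $J$ runs exceeds that bound by $\Delta$ with probability at most $e^{-J\Delta^2/8}$. At fixed visibility, the number of runs is therefore independent of $n$. The estimate allows for drift and memory, and it does not use the permutation symmetry assumed in \cite{alsina}.

The constants $c$ and $C$ have not been optimized, and Theorem~\ref{t1} is not informative at the sizes of present chips. The test also does not close the locality loophole. It replaces the assumption that no setting leaks by the weaker one that no outcome reads more than $\ell$ of them. Some such assumption is unavoidable, by Theorem~\ref{t2}(b).

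\section*{Conclusions}

When each outcome may read $\ell$ settings, the largest Bell violation of the $n$-qubit GHZ state is $\exp[\Theta(n/(\ell\log2\ell))]$, up to constant prefactors. A Mermin polynomial with three settings attains it, improving on the exponent $n/\ell^2$ known for two settings. Compared with crosstalk confined to disjoint groups, arbitrary crosstalk costs exactly one logarithm in the exponent.

At fixed visibility the test excludes $\Theta(n/\log n)$ settings per qubit, and no equatorial GHZ test excludes more. Mermin's test stops at order $\sqrt n$, and the tests with a fixed power of two of settings stop at order $n^{1-1/m}$ or earlier. For large processors, this makes $M_n$ the stronger figure of merit against crosstalk. The sharp constant in the exponent, and the corresponding optimum for states other than GHZ, are left open.

\end{document}
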